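\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{qthm}{Theorem}
\newtheorem*{thmsep}{Theorem \ref{sep}}
\newtheorem*{thmalt}{Theorem \ref{alt}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Engulfing in acylindrically hyperbolic groups]{Engulfing in acylindrically hyperbolic groups, and alternating quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated acylindrically hyperbolic group engulfs its finitely generated subgroups with proper limit set if and only if all of them are separable modulo a finite normal subgroup. For word-hyperbolic groups with a quasi-convex codimension one subgroup and no non-trivial finite normal subgroup, engulfing gives separability in every sufficiently large alternating group.
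\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a group $G$ is separable if it is closed in the profinite topology, and $G$ is residually finite if its trivial subgroup is separable. A word-hyperbolic group which is not residually finite has recently been announced \cite{OAI}, so it is natural to look for criteria which pick out the groups having many finite quotients. One such criterion was introduced by Long \cite{Long} for closed hyperbolic 3-manifolds.

\begin{defn}
A group $G$ \emph{engulfs} a subgroup $H$ if some proper subgroup of finite index in $G$ contains $H$.
\end{defn}

Niblo and Williams \cite{NW} extended Long's work to word-hyperbolic groups.

\begin{qthm}[Niblo, Williams]
If a word-hyperbolic group $G$ engulfs all finitely generated subgroups whose limit set is not the whole of $\partial G$, then each quasi-convex subgroup has finite index in its profinite closure.
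\end{qthm}

Write $N$ for the intersection of the finite index subgroups of $G$. Niblo and Williams also proved that $N$ is finite as soon as the free subgroups of the above kind are engulfed. The strongest results of this type that we know are in \cite{Min}.

\begin{qthm}[Minasyan]
Let $G$ be a word-hyperbolic group with $d$ generators. If $G$ engulfs its proper free quasi-convex subgroups of rank $d$, then $N$ is finite. If it engulfs all its proper quasi-convex subgroups, then the closure of each quasi-convex subgroup $H$ is $HN$.
\end{qthm}

Both conclusions are confined to quasi-convex subgroups of word-hyperbolic groups. Our first result removes both restrictions. Suppose that $G$ acts acylindrically and non-elementarily on a hyperbolic space, and let $K$ be its largest finite normal subgroup. Call a subgroup $H$ \emph{small} if $\Lambda(H)\ne\Lambda(G)$, and \emph{quasi-convex} if it is finitely generated and its orbit map is a quasi-isometric embedding.

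\begin{thmsep}
Let $G$ be finitely generated. Let $\cH$ be the class of finitely generated small subgroups, or the class of quasi-convex small subgroups, or the class of free groups in either of these. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ engulfs every member of $\cH$.
\item[\rm(ii)] $N$ is finite, and the closure of every $H\in\cH$ is $HN$.
\item[\rm(iii)] For every $H\in\cH$ and every finite set $Y$ disjoint from $HK$, some maximal subgroup of finite index contains $H$ and misses $Y$.
\end{itemize}
If $G$ has $d$ generators, then to conclude that the closure of an $m$-generator member $H$ of $\cH$ lies in $HK$ it suffices to engulf the $(m+d)$-generator members.
\end{thmsep}

For a word-hyperbolic group the first version of (i) is exactly the hypothesis of Niblo and Williams. It now yields a conclusion about all the subgroups it mentions, however distorted.

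Condition (iii) supplies primitive actions on finite sets, and one may ask which finite groups arise. The following is known.

\begin{itemize}
\item By Agol \cite{Agol} and Haglund and Wise \cite{HW}, cocompactly cubulated word-hyperbolic groups are virtually compact special, and their quasi-convex subgroups are separable. This covers closed hyperbolic 3-manifold groups \cite{KM,BW}. Caprace \cite[Problem 5.19(i)]{Cap} asked whether a non-elementary virtually special word-hyperbolic group with $K=1$ is fully residually finite simple.
\item Everitt \cite{Ev} proved Higman's conjecture that a finitely generated non-elementary Fuchsian group maps onto all but finitely many alternating groups.
\item Wilton \cite{Wil} separated the finitely generated infinite index subgroups of non-abelian free groups in alternating quotients. There are analogues for right-angled Coxeter groups \cite{Bur} and for free products \cite{ZZ}.
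\end{itemize}

Our second result obtains such quotients from engulfing. A subgroup $E$ has \emph{codimension one} if the coset graph $E\backslash G$ has more than one end.

\begin{thmalt}
Let $G$ be a non-elementary word-hyperbolic group with $K=1$ which engulfs its quasi-convex subgroups of infinite index, and which has a quasi-convex subgroup of codimension one. Let $H$ be quasi-convex of infinite index and let $Y\subset G\setminus H$ be finite. Then for every sufficiently large $n$ there is an epimorphism $G\to\Alt(n)$ under which $H$ fixes a point moved by every element of $Y$.
\end{thmalt}

This answers Caprace's question for virtually compact special groups, and shows that Higman's conjecture holds for all non-elementary cocompactly cubulated word-hyperbolic groups (Corollary \ref{special}).

In the last section we show that, for acylindrically hyperbolic groups, $N$ cannot be omitted from (ii), free subgroups do not control the others, and the number $d$ cannot be lowered. We have not been able to treat finitely generated subgroups with full limit set, to decide whether (i) forces $N=1$ when $G$ is word-hyperbolic, or to remove the codimension one hypothesis from Theorem \ref{alt}.

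The device of hiding a generator $g$ of $G$ in a product $ugv$ is taken from \cite{Long,NW}. Our ping-pong lemma is a relative of the combination theorems in \cite{Min,AH}, and smallness extends a notion used by Hull and Osin \cite{HO}. Joining coset diagrams along handles goes back to Higman and Conder (see \cite{Ev}), and we use Jordan's theorem as in \cite{Wil}.

\section{Acylindrically hyperbolic groups}

We refer to \cite{DSU,Osin} for the facts recalled here. Let $X$ be a geodesic hyperbolic space with base point $o$. Write $|x|=d(o,x)$ and $|g|=|go|$, and let $(x\cdot z)$ be the Gromov product at $o$. The space $\overline X=X\cup\partial X$ is metrisable, and $x_n\to\xi\in\partial X$ if and only if $(x_n\cdot\xi)\to\infty$. For some $\delta$ we have $(x\cdot z)\ge\min\{(x\cdot x'),(x'\cdot z)\}-\delta$ throughout $\overline X$. For an isometry $g$ and $x\in X$,
\begin{equation}\label{id}
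(go\cdot gx)=|g|-(g^{-1}o\cdot x),\qquad |gx|=|g|+|x|-2(g^{-1}o\cdot x).
\end{equation}

An action of $G$ on $X$ is \emph{acylindrical} if for each $\epsilon$ there is an $R$ such that, for any two points at least $R$ apart, only boundedly many elements move both by at most $\epsilon$. The limit set $\Lambda(H)$ of a subgroup is the set of accumulation points of $Ho$ in $\partial X$, and $H$ is \emph{non-elementary} if it has more than two limit points. From now on $G$ is non-elementary and acts acylindrically. The basic example is a word-hyperbolic group acting on its Cayley graph. There a quasi-convex subgroup is small exactly when it has infinite index \cite{KS}.

Every subgroup of $G$ either has bounded orbits or contains a loxodromic element \cite[Theorem 1.1]{Osin}. A loxodromic $u$ has exactly two fixed points $u^\pm$ in $\partial X$, and $u^n\to u^+$ uniformly outside any neighbourhood of $u^-$. A non-elementary subgroup $L$ acts minimally on $\Lambda(L)$, which has no isolated points, and the pairs $(u^+,u^-)$ with $u\in L$ loxodromic are dense in $\Lambda(L)^2$.

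The first two lemmas are standard. We include proofs since $X$ need not be proper.

\begin{lem}\label{proper}
Let $H\le G$. Any finite set $Z\subset\partial X\setminus\Lambda(H)$ has an open neighbourhood $O$, disjoint from $Ho$, such that $(ho\cdot x)$ is bounded for $h\in H$ and $x\in O\cap X$, and such that $hO$ meets $O$ for only finitely many $h\in H$.
\end{lem}

\begin{proof}
For $\xi\in Z$ the products $(ho\cdot\xi)$ are bounded. Hence there are a constant $C$ and neighbourhoods $O_\xi$ missing $Ho$ on which $(ho\cdot x)\le C$. Let $R$ be given by acylindricity for $\epsilon=12C+12\delta$. On a geodesic from $o$ to a point near $\xi$ choose $p_\xi$ with $|p_\xi|=R$ and $(p_\xi\cdot\xi)\ge R-\delta$. Shrink $O_\xi$ so that $(p_\xi\cdot x)\ge R-2\delta$ on it, and put $O=\bigcup O_\xi$.

Suppose that $x\in O_\xi\cap X$ and $hx\in O_\eta$. By \eqref{id}, $|h|\le 2C$. So $(hp_\xi\cdot hx)\ge R-2\delta-2C$, whence $(hp_\xi\cdot p_\eta)\ge R-3\delta-2C$ and $d(hp_\xi,p_\eta)\le 6C+6\delta$. If $h'$ is another such element for the pair $\xi,\eta$, then $h^{-1}h'$ moves both $o$ and $p_\xi$ by at most $\epsilon$. There are therefore finitely many.
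\end{proof}

\begin{lem}\label{nowhere}
The kernel of the action of $G$ on $\Lambda(G)$ is the largest finite normal subgroup $K$. The fixed set of an element outside $K$, and the limit set of a small subgroup, are nowhere dense in $\Lambda(G)$.
\end{lem}

\begin{proof}
Let $O$ be a non-empty open subset of $\Lambda(G)$, with pointwise stabiliser $P(O)$. This group has no loxodromics, so its limit set is empty and it is finite by Lemma \ref{proper}. Choose a loxodromic $u$ with $u^-\in O$. After shrinking $O$ and raising $u$ to a power, the sets $u^nO$ increase to $\Lambda(G)\setminus\{u^+\}$. The groups $P(u^nO)$ are nested and conjugate, hence equal. So $P(O)$ is the kernel of the action. This kernel contains every finite normal subgroup, since such a subgroup moves the points of $Go$ a bounded distance.

If $\Lambda(H)\supset O$, then $H$ contains a loxodromic $h$ with $h^-\in O$. The sets $h^nO$ cover $\Lambda(G)\setminus\{h^+\}$, so $H$ is not small.
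\end{proof}

Let $K\le H\le G$. We say that an open set $W\subset\overline X$ is \emph{wandering} for $H$ if $W\cap Ho=\emptyset$ and $hW\cap W=\emptyset$ for all $h\in H\setminus K$. If such a set meets $\Lambda(G)$ then $H$ is small.

\begin{lem}\label{wander}
Let $H\ge K$ be small and let $y\notin H$. Any open set $O$ meeting $\Lambda(G)$ contains an open set $W_0$ meeting $\Lambda(G)$ such that $W_0\cap yW_0=\emptyset$ and $W_0\cup yW_0$ is wandering for $H$.
\end{lem}

\begin{proof}
By Lemma \ref{nowhere} there is $\xi\in O\cap\Lambda(G)$ with $\xi,y\xi\notin\Lambda(H)$. Let $O_1$ be the neighbourhood of $\{\xi,y\xi\}$ given by Lemma \ref{proper}, and let $T$ be the finite set of $h\in H$ for which $hO_1$ meets $O_1$. Consider the elements $h$ and $y^{-1}hy$ for $h\in T\setminus K$, and $y^{-1}h$ for $h\in T$. None lies in $K$, so some point of $\Lambda(G)\cap O\cap O_1\cap y^{-1}O_1$ is moved by all of them. A sufficiently small neighbourhood of that point will do.
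\end{proof}

We say that a sequence $b_n\in G$ \emph{has ends} $(\xi,\eta)$ if $b_no\to\xi$ and $b_n^{-1}o\to\eta$. Let $U$ and $V$ be neighbourhoods of $\xi$ and $\eta$. For large $n$ the products $(b_n^{-1}o\cdot x)$ are uniformly bounded on $X\setminus V$, as are the products $(b_no\cdot x)$ on $X\setminus U$. So by \eqref{id} there is a constant $C$ such that, for $b=b_n$ with $n$ large,
\begin{equation}\label{contract}
\begin{aligned}
x\in X\setminus V&\ \Longrightarrow\ bx\in U\ \text{ and }\ |bx|\ge|b|+|x|-C,\\
x\in X\setminus U&\ \Longrightarrow\ b^{-1}x\in V\ \text{ and }\ |b^{-1}x|\ge|b|+|x|-C.
\end{aligned}
\end{equation}

\begin{lem}\label{ends}
If $u,v$ are loxodromic and $u^-\ne gv^-$, then $u^ngv^{-n}$ has ends $(u^+,v^+)$. Hence if $L$ is non-elementary, $g\in G$, and $U,V$ are open sets meeting $\Lambda(L)$, then some sequence in $LgL$ has ends in $U\times V$.
\end{lem}

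\begin{proof}
The products $(u^{-n}o\cdot gv^{-n}o)$ are bounded, so $(u^no\cdot u^ngv^{-n}o)\to\infty$ by \eqref{id}. The inverses are treated in the same way. The second assertion follows from the density of pairs of fixed points.
\end{proof}

\begin{lem}\label{pingpong}
Let $W$ be wandering for $H\ge K$, let $U,V\subset W$ be disjoint open sets, and let $b_n$ have ends $(\xi,\eta)\in U\times V$. For all large $n$ the element $b=b_n$ and the group $H'=\gen{H,b}$ have the following properties.
\begin{itemize}
\item[\rm(a)] $H'/K$ is the free product of $H/K$ and an infinite cyclic group generated by $bK$.
\item[\rm(b)] $b$ is loxodromic, with $b^+\in U$ and $b^-\in V$.
\item[\rm(c)] Every open set $W'\subset W\setminus(U\cup V)$ is wandering for $H'$.
\item[\rm(d)] If $H$ is quasi-convex then so is $H'$.
\end{itemize}
Moreover $\inf\{|g|: g\in H'\setminus H\}\to\infty$ as $n\to\infty$.
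\end{lem}

\begin{proof}
Shrink $U$ and $V$ to $K$-invariant neighbourhoods of $\xi$ and $\eta$ whose closures lie in the original sets. By Lemma \ref{proper} and \eqref{id} we may assume that $|hx|\ge|h|+|x|-C$ for $h\in H$ and $x\in (U\cup V)\cap X$, and that \eqref{contract} holds with the same $C$.

Since $K$ is normal, each element of $H'\setminus H$ can be written as
\[
g=h_0b^{\epsilon_1}h_1\cdots b^{\epsilon_m}h_m,\qquad m\ge1,\ \epsilon_j=\pm1,\ h_j\in H,
\]
where for $0<j<m$ either $h_j\notin K$, or $h_j=1$ and $\epsilon_j=\epsilon_{j+1}$. Take any such word, let $z$ be $o$ or a point of $W'\cap X$, and apply the letters to $z$ from the right. The point $h_mz$ lies outside $U\cup V$. Each $b$ then lands in $U$, each $b^{-1}$ lands in $V$, and each intermediate $h_j\notin K$ moves the point out of $W$. So \eqref{contract} applies at every stage. We conclude that $gz\in h_0U$ if $\epsilon_1=1$, that $gz\in h_0V$ if $\epsilon_1=-1$, and that
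\begin{equation}\label{length}
|g|\ge\sum_j|h_j|+m(|b|-2C).
\end{equation}
The set $H(U\cup V)$ misses both $Ho$ and $W'$, which proves (a) and (c). The other assertions follow from \eqref{length}, using for (b) that $b^mo\in U$ and $b^{-m}o\in V$ for $m\ge1$.
\end{proof}

The next proposition is the main tool of the paper.

\begin{prop}\label{hide}
Let $G$ be generated by $d$ elements, let $H$ be small, and let $y\notin HK$. There are $b_1,\dots,b_d\in G$ such that
\[
\gen{y,b_1,\dots,b_d}=G,
\]
the subgroup $B=\gen{H,b_1,\dots,b_d}$ is small, and $BK/K$ is the free product of $HK/K$ and a free group with basis $b_1K,\dots,b_dK$. If $H$ is quasi-convex then so is $B$. We can also arrange that $BK$ misses any given finite set disjoint from $HK$.
\end{prop}

\begin{proof}
Replacing $H$ by $HK$, we may assume that $K\le H$. Let $g_1,\dots,g_d$ generate $G$, and note that $d\ge2$. If all $g_i^2$ and $(g_ig_j)^2$ lay in $K$ then $G$ would be finite. So after a Nielsen move and renumbering, $g_2^2\notin K$. Take $W_0$ from Lemma \ref{wander} and put $W=W_0\cup yW_0$.

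We first arrange that $L=\gen{y,g_2}$ is non-elementary and has a limit point in $W_0$. Choose a loxodromic $c$ with $c^+\in W_0$ and $g_2^2c^-\ne c^-$, and put $a_n=c^ng_2c^{-n}$. By Lemma \ref{ends}, both $a_ny^{-1}$ and $a_n^2y^{-1}$ have ends $(c^+,yc^+)$. So for $a=a_n$ with $n$ large, Lemma \ref{pingpong}(b) shows that $u=ay^{-1}$ and $u'=a^2y^{-1}$ are loxodromic, with attracting points in $W_0$ and repelling points in $yW_0$. If $\gen{y,a}$ were elementary, the attracting points would coincide. They would then be fixed by $a=u'u^{-1}$ and by $y=u^{-1}a$, contrary to $W_0\cap yW_0=\emptyset$. It remains to conjugate the generating set by $c^n$.

Choose disjoint open sets $U,V\subset W_0$ meeting $\Lambda(L)$. Lemmas \ref{ends} and \ref{pingpong} give a loxodromic $b_1\in Lg_1L$ with $b_1^\pm\in W_0$ such that $yW_0$ is wandering for $H_1=\gen{H,b_1}$. The group $L'=\gen{y,b_1}$ has the three limit points $b_1^+$, $b_1^-$ and $yb_1^+$. Thus $L'$ is non-elementary, and $\Lambda(L')$ meets a wandering set for $H_1$.

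Suppose that $2\le i\le d$ and that $\Lambda(L')$ meets a wandering set for $H_{i-1}$. Inside that set choose disjoint open sets $U,V,W'$ meeting $\Lambda(L')$. The same two lemmas give $b_i\in L'g_iL'$ such that $W'$ is wandering for $H_i=\gen{H_{i-1},b_i}$. In this way we reach a small subgroup $B=H_d$.

The group $\gen{y,b_1,\dots,b_d}$ contains $L'$, and hence $g_2,\dots,g_d$. It therefore contains $L$, and hence $g_1$. The remaining assertions follow from Lemma \ref{pingpong}, applied at each step.
\end{proof}

If $H$ is free then $H\cap K=1$, and $B\cong H*F_d$ is free too. Applying the proposition to the elements of a finite set in turn, and avoiding that set each time, we obtain:

\begin{cor}\label{hideall}
Let $G$ be finitely generated and let $\cH$ be one of the classes in Theorem \ref{sep}. If $H\in\cH$ and $Y$ is a finite set disjoint from $HK$, then $H$ lies in some $B\in\cH$ with $\gen{B,y}=G$ for all $y\in Y$.
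\end{cor}

\section{Separability}

We write $\overline H$ for the intersection of the finite index subgroups containing $H$. Thus $N=\overline{\{1\}}$, and $H$ is engulfed exactly when $\overline H\ne G$. A group is \emph{LERF} if all its finitely generated subgroups are separable.

For the examples in Section \ref{examples} we need a form of Burns's argument \cite{Burns} for free products.

\begin{lem}\label{burns}
Let $H$ be a finitely generated subgroup of $G=\Gamma*\gen t$. If $\Gamma\cap g^{-1}Hg$ is separable in $\Gamma$ for every $g\in G$, then $H$ is separable in $G$.
\end{lem}

\begin{proof}
Given $y\notin H$, write $y$ and the generators of $H$ as words in $\Gamma\cup\{t^{\pm1}\}$. Reading these words from the base point of $H\backslash G$ we visit a finite set $Z$. By hypothesis, each $\Gamma$-orbit meeting $Z$ maps onto a finite $\Gamma$-set by an equivariant map which is injective on $Z$. The partial bijection of $Z$ defined by $t$ extends to a permutation of the disjoint union of these finite sets. In the resulting action of $G$ the base point is fixed by $H$ and moved by $y$.
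\end{proof}

The intersections in the lemma are finitely generated, by the theorems of Kurosh and Grushko.

\section{(Almost) subgroup separability}

\begin{thm}\label{sep}
Let $G$ be a finitely generated group acting acylindrically and non-elementarily on a hyperbolic space. Let $\cH$ be the class of finitely generated small subgroups, or the class of quasi-convex small subgroups, or the class of free groups in either of these. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ engulfs every member of $\cH$.
\item[\rm(ii)] $N$ is finite, and $\overline H=HN$ for every $H\in\cH$.
\item[\rm(iii)] For every $H\in\cH$ and every finite set $Y$ disjoint from $HK$, some maximal subgroup of finite index contains $H$ and misses $Y$.
\end{itemize}
If $G$ has $d$ generators and engulfs the $(m+d)$-generator members of $\cH$, then $\overline H\le HK$ for every $m$-generator member $H$ of $\cH$.
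\end{thm}

\begin{proof}
Assume (i), and take $B$ from Corollary \ref{hideall}. Since $B$ is engulfed, it lies in a maximal subgroup of finite index. This subgroup misses $Y$, because $\gen{B,y}=G$ for $y\in Y$. So (iii) holds. The same argument, with Proposition \ref{hide} and one element $y$ at a time, proves the last sentence of the theorem.

Assume (iii). Then $\overline H\le HK$ for all $H\in\cH$, and taking $H=1$ gives $N\le K$. As $K$ is finite, some normal subgroup $G_0$ of finite index satisfies $G_0\cap K=N$. For $H\in\cH$ the subgroup $H_0=H\cap G_0$ again belongs to $\cH$, so
\[
\overline{H_0}\le H_0K\cap G_0=H_0N.
\]
Since $H$ is a finite union of cosets of $H_0$, we get $\overline H\le HN$. The reverse inclusion always holds, and (ii) follows.

Finally, under (ii) the closure of $H\in\cH$ is small, hence proper. This gives (i).
\end{proof}

For some groups there is no restriction at all on the subgroups covered.

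\begin{cor}
A finitely generated group $G$ with infinitely many ends engulfs all its proper finitely generated subgroups if and only if $N$ is finite and $G/N$ is LERF.
\end{cor}

\begin{proof}
By Stallings' theorem, $G$ acts minimally and non-elementarily on a tree, with one orbit of edges and finite edge stabilisers. This action is acylindrical. A finitely generated subgroup with full limit set acts minimally, hence with finitely many orbits of edges, and so has finite index. Every finitely generated subgroup of infinite index is therefore small, and Theorem \ref{sep} applies.
\end{proof}

\section{Alternating quotients}

\begin{thm}\label{alt}
Let $G$ be a non-elementary word-hyperbolic group with $K=1$ which engulfs its quasi-convex subgroups of infinite index, and which has a quasi-convex subgroup $E$ of codimension one. Let $H$ be quasi-convex of infinite index and let $Y\subset G\setminus H$ be finite. Then for every sufficiently large $n$ there is an epimorphism $G\to\Alt(n)$ under which $H$ fixes a point moved by every element of $Y$.
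\end{thm}

Fix a finite presentation of $G$ with symmetric generating set $S$ and relators of length at most $\ell$. Let $X$ be the Cayley graph, with $o=1$. We regard a right $G$-set as a graph with an edge labelled $s$ from $x$ to $xs$ for each $s\in S$. Embeddings of graphs are required to preserve labels. A finite $G$-set is \emph{even} if $G$ acts on it by even permutations.

\begin{lem}\label{realise}
Let $H_1,\dots,H_r$ be quasi-convex subgroups of infinite index, and let $D_i$ be a finite subgraph of $H_i\backslash G$. Then $D_1\sqcup\dots\sqcup D_r$ embeds in a finite primitive $G$-set.
\end{lem}

\begin{proof}
For $r=1$, apply Theorem \ref{sep}(iii) to the elements $g'g^{-1}$, where $g,g'$ represent distinct vertices of $D_1$. By induction it is now enough to embed $D_1\sqcup D_2$ in $J\backslash G$ for some quasi-convex $J$ of infinite index.

Choose wandering sets $W_i$ for $H_i$ meeting $\partial G$, a loxodromic $u$ with $u^+\in W_1$ and $u^-\in W_2$, and small neighbourhoods $U\subset W_1$ and $V\subset W_2$ of these points. Let $c$ be a high power of $u$ and put $J=\gen{H_1,cH_2c^{-1}}$. Every element of $J\setminus H_1$, of $c^{-1}Jc\setminus H_2$ or of $Jc$ has the form $h_0c^{\epsilon_1}h_1\cdots c^{\epsilon_m}h_m$, where $m\ge1$, the signs alternate, and $h_j\ne1$ for $0<j<m$. Here $h_j\in H_1$ if it precedes $c$ or follows $c^{-1}$, and $h_j\in H_2$ otherwise.

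Non-trivial elements of $H_1$ move $U$ off itself, and those of $H_2$ move $V$ off itself. So \eqref{contract} applies at each letter $c^{\pm1}$, exactly as in Lemma \ref{pingpong}, and gives \eqref{length} with $c$ in place of $b$. Thus $J$ is quasi-convex. It is small, since it lies in $H_1\cup H_1U$ and so misses $W_1\setminus U$. Finally, \eqref{length} shows that all elements of the three sets above are long when $|c|$ is large. The maps $H_1g\mapsto Jg$ and $H_2g\mapsto Jcg$ then embed $D_1\sqcup D_2$.
\end{proof}

The complement of some ball in $E\backslash G$ has at least two infinite components. Let $A$ be the vertex set of one of them. Both $A$ and its complement are infinite and span connected subgraphs. We call the finite set of edges between them the \emph{wall}. Choose a finite subgraph $D_0$ which contains the $\ell$-neighbourhood of the wall and whose parts inside and outside $A$ are connected.

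\begin{lem}\label{handle}
For some quasi-convex subgroup $J$ of infinite index, $D_0$ embeds in a finite subgraph $D$ of $J\backslash G$ which remains connected when the wall is removed.
\end{lem}

\begin{proof}
Let $\tilde A\subset G$ be the preimage of $A$. Since $A$ is infinite, there are $a_n\in\tilde A$ with $|a_n|=d(a_n,E)\to\infty$. By quasi-convexity of $E$ the products $(e\cdot a_n)$, $e\in E$, are bounded. So a subsequence converges to a point $\xi\notin\Lambda(E)$. Edges leaving $\tilde A$ lie within a bounded distance of $E$, and geodesics between points near $\xi$ stay far from $E$. Hence $\xi$ has an open neighbourhood $O$ with $O\cap G\subset\tilde A$. Similarly some open set $O'$ meeting $\partial G$ misses $\tilde A$.

Choose $y$ such that $O\cap y^{-1}O'$ meets $\partial G$. Then $y\notin E$, as $E$ preserves $\tilde A$. Lemma \ref{wander} gives a wandering set $W_0\cup yW_0$ for $E$ with $W_0\subset O$ and $yW_0\subset O'$. Apply Lemma \ref{pingpong} to the powers of a loxodromic with attracting point in $W_0$ and repelling point in $yW_0$, taking $U$ and $V$ to be small neighbourhoods of these points. We obtain a quasi-convex group $J=E*\gen b$ of infinite index. For $|b|$ large, $D_0$ embeds in $J\backslash G$.

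The algebraic number of times that the loop $b$ at the base point of $J\backslash G$ crosses the wall is
\[
\sum_{Eg\in E\backslash J}\bigl(1_{\tilde A}(gb)-1_{\tilde A}(g)\bigr).
\]
By the proof of Lemma \ref{pingpong}, an element of $J\setminus E$ lies in $\tilde A$ exactly when the first letter $b^{\pm1}$ of its normal form is $b$. So only the cosets $E$ and $Eb^{-1}$ contribute, and the sum is $1_{\tilde A}(b)-1_{\tilde A}(b^{-1})=1$. Thus the two connected sides of $D_0$ are joined in $J\backslash G$ by a path avoiding the wall. Add such a path to $D_0$.
\end{proof}

A \emph{handle} in a $G$-set is an embedding of $D$. Given disjoint handles $j_i$ $(i\in I)$ and a permutation $\sigma$ of $I$, we \emph{reglue} as follows. For each edge of the wall, in either direction, from $z$ to $zs$, redefine
\[
j_i(z)s=j_{\sigma^\kappa(i)}(zs),\qquad\text{where }\kappa=1_A(zs)-1_A(z).
\]
All other edges are unchanged. This operation has three properties.

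First, it produces a $G$-set. A relator path using no new edge closes up as before. Otherwise we may start reading the relator at a new edge. The path then follows a loop $z_0,z_1,\dots$ in $D_0$, and after $t$ steps its index has been changed by $\sigma^{1_A(z_t)-1_A(z_0)}$. So it closes up.

Second, if the set is finite and $\sigma$ is even, the sign of each generator is unchanged. Indeed the new permutation is the old one followed by some copies of $\sigma^{\pm1}$.

Third, each original orbit stays connected when its walls are removed, by Lemma \ref{handle}. So if every orbit has a handle in one and the same cycle of $\sigma$, the new action is transitive.

\begin{proof}[Proof of Theorem \ref{alt}]
By Lemma \ref{realise} there is a finite primitive $G$-set $Q$ with two disjoint handles. Reglue $Q\times\Z$ along the copies of the first handle by $i\mapsto i+1$. This gives a transitive $G$-set $\tilde Q$ on which the action commutes with the shift. We call the second coordinate the \emph{level}. A generator changes it by at most one.

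Let $G_Q$ be the kernel of the action on $Q$. For $q\in Q$ define a homomorphism $\phi_q\colon G_Q\to\Z$ by $(q,0)t=(q,\phi_q(t))$. Conjugation permutes these homomorphisms as $G$ permutes $Q$, so having the same kernel is a $G$-invariant equivalence relation on $Q$. Some loop in $D$ crosses the wall exactly once. A power of its label lies in $G_Q$, changes the level of a point in the first handle, and fixes a point in the second. So the $\phi_q$ are non-zero and, by primitivity, their kernels are distinct. Distinct kernels of non-zero homomorphisms to $\Z$ are not nested. Hence for $q\ne q'$ we may fix $t_{qq'}\in G_Q$ with
\[
\phi_q(t_{qq'})=0\ne\phi_{q'}(t_{qq'}).
\]
Fix also $t_q\in G$ with $(q,0)t_q=(q,1)$, and an integer $\lambda$ exceeding every $|t_q|$.

The normal subgroup $[G_Q,G_Q]$ is infinite, so it has full limit set and is not contained in $H$. Choose $g\in[G_Q,G_Q]\setminus H$, and note that $g$ acts trivially on $\tilde Q$. By Corollary \ref{hideall}, $H$ lies in a quasi-convex subgroup $B$ of infinite index such that
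\begin{equation}\label{rigid}
\gen{B,y}=G\quad\text{for all }y\in Y\cup\{g\}.
\end{equation}
Let $D_B\subset B\backslash G$ be a union of loops at the base point reading a finite generating set of $B$. Call a finite transitive $G$-set $P$ \emph{admissible} if it is even and contains disjoint copies of $D_B$ and $D$. The base point $x_0$ of the copy of $D_B$ is then fixed by $B$.

Given an admissible $P$ and an even number $k$, form $P\sqcup(Q\times\{1,\dots,k\})$. Reglue by the cycle $(0\,1\,\cdots\,k)$, using the handle of $P$ and the first handle of each copy of $Q$. The result $P_k$ is transitive and even. In it $x_0$ is fixed by $B$, and so by \eqref{rigid} is moved by every element of $Y\cup\{g\}$.

\medskip\noindent\emph{Claim. For large even $k$, the image of $G$ is the alternating group of $P_k$.}

\smallskip
At levels far from $1$ and $k$, words of bounded length act as they do on $\tilde Q$. So the number of points moved by $g$ is at most some $m$ independent of $k$. By Jordan's theorem \cite[\S3.3]{DM}, a primitive group containing a non-trivial element which moves at most $m$ points contains the alternating group, once its degree is large in terms of $m$. It therefore suffices to prove that $P_k$ is primitive.

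Suppose that there is a non-trivial system of blocks, and let $\Delta$ be the block of $x_0$. Its stabiliser is a proper subgroup containing $B$, so $\Delta g\ne\Delta$ by \eqref{rigid}. Hence \emph{$g$ moves every point of $\Delta$}, and all blocks have at most $m$ points.

Each point $(q,\lambda)$ is carried to $x_0$ by a word $w_q$ which is independent of $k$. Fix $\rho$ larger than $\lambda$, all $m|t_{qq'}|$, and all $|w_q|+|g|$. For large $k$ some block lies entirely in the levels strictly between $\rho$ and $k-\rho$, since the blocks and the set of remaining points have bounded size. Let $(q,i)$ and $(q',i')$ be distinct points of this block.

If $q\ne q'$, then $t_{qq'}$ fixes $(q,i)$. The points $(q',i')t_{qq'}^a$ with $0\le a\le m$ are then $m+1$ distinct points of the block, which is impossible.

So $q=q'$, and we may assume that $e=i'-i>0$. Applying powers of $t_q$, we see that $(q,j)$ and $(q,j+e)$ share a block whenever $\lambda\le j$ and $j+e\le k-\lambda$. As blocks have at most $m$ points, $e\ge(k-2\lambda)/m$. Thus for large $k$ we have $\rho<\lambda+e\le i'<k-\rho$. Now $w_q$ carries $(q,\lambda)$ to $x_0$, so it carries $(q,\lambda+e)$ into $\Delta$. By the choice of $\rho$ this point of $\Delta$ is fixed by $g$. The contradiction proves the claim.

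\medskip
Since $|P_k|=|P|+k|Q|$, it remains to find admissible sets whose sizes represent every residue class modulo $2|Q|$. By Lemma \ref{realise} some finite transitive $G$-set $P^0$ contains $D_B$ and four handles, all disjoint. Let $R_1,\dots,R_r$ $(r\ge0)$ be finite transitive even $G$-sets, each with a handle. The disjoint union of the $R_i$ and two copies of $P^0$ is even. Reglue it by a cycle through one handle from each piece. If this cycle is an odd permutation, also transpose two further handles in the first copy of $P^0$. A handle is left over, so we obtain an admissible set of size $2|P^0|+\sum|R_i|$. Repetitions among the $R_i$ are allowed. So it is enough to find, for each prime $p$, a finite transitive even $G$-set with a handle and with size prime to $p$.

Take an admissible $P$, as provided by the case $r=0$, and let $p^v$ be the largest power of $p$ dividing $|P|$. Let $k$ be a large multiple of $2p|P|$. Then $p^v$ is also the largest power of $p$ dividing $n=|P_k|$, so $\binom{n}{p^v}$ is prime to $p$. The set of $p^v$-element subsets of $P_k$ is transitive, and it is even because $G$ acts through the perfect group $\Alt(n)$. The second handles of the copies of $Q$ give disjoint handles $j_1,\dots,j_k$ in $P_k$. The map $z\mapsto\{j_1(z),\dots,j_{p^v}(z)\}$ is the required handle.
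\end{proof}

\begin{cor}\label{special}
Let $G$ be a non-elementary, virtually compact special word-hyperbolic group. Then $G$ maps onto all but finitely many alternating groups. If $K=1$, then the conclusion of Theorem \ref{alt} holds, and in particular $G$ is fully residually alternating.
\end{cor}

\begin{proof}
Since $G$ is residually finite, $G/K$ is again virtually compact special, so we may assume that $K=1$. Quasi-convex subgroups are separable \cite{HW}. In a special subgroup of finite index, the stabiliser of an essential half-space is quasi-convex of codimension one \cite{Sag}, and it remains so in $G$. Now apply Theorem \ref{alt}.
\end{proof}

\section{Non-engulfed finitely generated subgroups}\label{examples}

Niblo and Wise \cite{NiWi} found proper finitely generated subgroups of certain graph manifold groups which are not engulfed. Theorem \ref{sep} shows that this behaviour is common.

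\begin{cor}\label{dense}
Let $G$ be as in Theorem \ref{sep} and residually finite. If some small subgroup is not LERF, then $G$ has a finitely generated small subgroup which is dense in the profinite topology.
\end{cor}

\begin{proof}
A finitely generated non-separable subgroup of the given subgroup is small and is not separable in $G$. As $N=1$, condition (ii) fails, and hence so does (i).
\end{proof}

For instance, the mapping class group of a closed orientable surface of genus at least two is residually finite \cite{Gro} and acts acylindrically on the curve graph \cite{Bow}. The stabiliser of a separating curve contains $F_2\times F_2$, which is well known not to be LERF. So the corollary applies.

It also applies to $\Gamma*\Z$, where $\Gamma$ is a $C'(1/6)$ group given by Rips' construction \cite{Rips} from a finitely presented group which is not residually finite. This group is word-hyperbolic, and its quasi-convex subgroups are separable \cite{Wise,Agol,HW}. Thus the hypothesis of Niblo and Williams is strictly stronger than Minasyan's, and Theorem \ref{sep} identifies exactly what it is equivalent to.

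We finish with three examples showing that Theorem \ref{sep} is sharp. In each, $G$ acts on its Bass--Serre tree.

\begin{ex}[$N$ is needed]
The lamplighter group $\Gamma=(\Z/2)\wr\Z$ is LERF \cite{Cor}. Let $a_i$ $(i\in\Z)$ be its lamps. Form the central extension $\tilde\Gamma$ by $\gen z\cong\Z/2$ in which $[a_i,a_j]=z$ if $|i-j|=1$ and all other pairs of lamps commute. In any finite quotient $a_1=a_{m+1}$ for some $m\ge1$, so $z=[a_0,a_1]$ dies. Let $G=\tilde\Gamma*_{\gen z}(\gen z\times\Z)$. Then $G/\gen z=\Gamma*\Z$ is LERF by Lemma \ref{burns}. So $G$ satisfies (i), while $N=\gen z\ne1$.
\end{ex}

\begin{ex}[Free subgroups do not suffice]
A finitely generated free subgroup $H$ of $F_2\times F_2$ projects injectively to one factor, since two non-trivial normal subgroups of a free group intersect non-trivially. By Marshall Hall's theorem $H$ is then a retract of a finite index subgroup of $F_2\times F_2$, and so is separable. By Lemma \ref{burns}, all finitely generated free subgroups of $G=(F_2\times F_2)*\Z$ are separable. Nevertheless, by Corollary \ref{dense}, $G$ fails to engulf some finitely generated small subgroup.
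\end{ex}

\begin{ex}[The number $d$]
For $d\ge3$ let $G=\gen{a,t\mid ta^2t^{-1}=a^4}*F_{d-2}$. This group has $d$ generators and maps onto $(\Z/2)^d$, so it engulfs every subgroup with fewer than $d$ generators. It has $K=1$, but it is not residually finite \cite{Mes}. So the last assertion of Theorem \ref{sep} fails, already for $m=0$, if $m+d$ is replaced by $m+d-1$.
\end{ex}

\end{document}
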